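\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\diag}{diag}

\title[Stochastic Darboux transformations on $\ZZ$: a short proof]{A short proof of the formulas for the spectral matrices of stochastic Darboux transformations on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de la Iglesia and Juarez which expresses the spectral matrix of a stochastic Darboux transformation of a random walk on the integers, in both the UL and the LU case, as a conjugated Geronimus transformation of the original spectral matrix. The difference between the Gram matrix of the new polynomials and its claimed value is symmetric, is annihilated by a bidiagonal factor, and has a zero entry. These three facts force it to vanish. We also describe the new spectral matrix when the moment of order $-1$ does not exist, and work out an example.
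\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of M.D. de la Iglesia and C. Juarez in \cite{dIJ}. Suppose that the transition matrix $P$ of a random walk on $\ZZ$ is a product of two bidiagonal stochastic matrices, one upper and one lower. Exchanging the factors gives another random walk, a \emph{Darboux transformation} of $P$, denoted by $\widetilde P$ for a UL factorization and by $\widehat P$ for an LU factorization. Theorems 3.5 and 3.9 of \cite{dIJ} state that the $2\times2$ spectral matrices of these walks are
$$
\widetilde\Psi=\bm S_0(x)\Psi_S\bm S_0^*(x),\qquad \widehat\Psi=\bm T_0(x)\Psi_T\bm T_0^*(x).
$$
Here $\bm S_0,\bm T_0$ are explicit matrix polynomials of degree one, and $\Psi_S,\Psi_T$ are \emph{Geronimus transformations} of the spectral matrix $\Psi$ of $P$: one divides a multiple of $\Psi$ by $x$ and adds a mass at the origin.

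On the half-line, the link between Darboux and Geronimus transformations is classical (see \cite{BM}). Treatments through connection matrices and Cholesky factorizations are given in \cite{DM,CMMV}, and the stochastic case is due to F.A. Gr\"unbaum and de la Iglesia \cite{GdI}. For Jacobi operators on the whole line, F. Gesztesy and G. Teschl \cite{GT} computed the Weyl functions of the transformed operator by the commutation method (see also \cite{De}). Later work on stochastic factorizations covers reflecting and absorbing factors \cite{dIJ2}, chains on a spider \cite{dIJ3}, continuous time \cite{AdI} and banded matrices \cite{Ma}.

The proof in \cite{dIJ} tests the new polynomials against monomials. It requires their degrees, a cancellation of leading coefficients, the values at $0$ of an auxiliary family, and summation formulas for that family. It then treats three ranges of exponents separately and computes the norms at the end. The proof for reflecting and absorbing factors in \cite{dIJ2} is shorter, but it follows the same plan and uses a block triangular structure which the factors considered here do not have.

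We look instead at the whole Gram matrix $G$ of the new polynomials. A detailed balance identity between the two factors, proved in Section \ref{sec2}, shows that $G$ and the expected diagonal matrix become equal after multiplication by one bidiagonal factor. Since both matrices are symmetric, it is then enough to compare a single entry, and this comparison says that a row of the other factor has sum $1$. The orthogonality and the norms are obtained together, with no use of degrees, monomials, values at $0$ or Weyl functions. This is done in Section \ref{sec3} (Theorems \ref{thmUL} and \ref{thmLU}). The notation and the auxiliary polynomials are those of \cite{dIJ}, but the proofs use no result of that paper. To our knowledge, the reduction to one entry is new in this problem.

The theorems assume that $1/x$ is integrable with respect to $\Psi$. At the end of Section \ref{sec3} we add a complement, not needed for their proofs, which removes this assumption. Section \ref{sec4} applies it to a walk with an attractive or repulsive force.

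\section{Stochastic factorizations and potential coefficients}\label{sec2}

All matrices are real and $A^*$ is the transpose of $A$. Every sum occurring in a matrix product below has finitely many nonzero terms.

Let $P$ be the transition matrix of an irreducible random walk on $\ZZ$, acting on sequences by
$$
(Pw)_n=a_nw_{n+1}+b_nw_n+c_nw_{n-1},\qquad a_n,c_n>0,\quad b_n\geq0,\quad a_n+b_n+c_n=1.
$$
Its \emph{potential coefficients} are determined by
\begin{equation}\label{pot}
\pi_0=1,\qquad \pi_na_n=\pi_{n+1}c_{n+1},\quad n\in\ZZ,
\end{equation}
and we put $\Pi=\diag(\pi_n)_{n\in\ZZ}$.

A \emph{stochastic UL factorization} is an identity $P=P_UP_L$, where
$$
(P_Uw)_n=y_nw_n+x_nw_{n+1},\qquad (P_Lw)_n=s_nw_n+r_nw_{n-1},
$$
with nonnegative coefficients satisfying $x_n+y_n=s_n+r_n=1$. Its Darboux transformation is $\widetilde P=P_LP_U$. The off-diagonal entries of $P$ and $\widetilde P$ are
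\begin{equation}\label{coef}
a_n=x_ns_{n+1},\quad c_n=y_nr_n,\qquad \tilde a_n=s_nx_n,\quad \tilde c_n=r_ny_{n-1}.
\end{equation}
Hence all of $x_n,y_n,s_n,r_n$ are positive, and $\widetilde P$ is an irreducible random walk.

A \emph{stochastic LU factorization} is an identity $P=\widetilde P_L\widetilde P_U$ with factors of the same kind, whose coefficients we call $\tilde s_n,\tilde r_n$ and $\tilde y_n,\tilde x_n$. They are positive because $a_n=\tilde s_n\tilde x_n$ and $c_n=\tilde r_n\tilde y_{n-1}$. The Darboux transformation is now $\widehat P=\widetilde P_U\widetilde P_L$, with off-diagonal entries $\hat a_n=\tilde x_n\tilde s_{n+1}$ and $\hat c_n=\tilde y_n\tilde r_n$.

Conditions for the existence of these factorizations are given in \cite[Section 2]{dIJ}. We do not need them, since we start from an arbitrary factorization. Let $\widetilde\Pi=\diag(\tilde\pi_n)$ and $\widehat\Pi=\diag(\hat\pi_n)$ contain the potential coefficients of $\widetilde P$ and $\widehat P$, and set
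$$
\kappa=y_0/s_0,\qquad \hat\kappa=\tilde s_0/\tilde y_0.
$$
The following detailed balance identity says that each factor is a multiple of the adjoint of the other. Its diagonal part occurs in the computation of the norms in \cite{dIJ,dIJ2}.

\begin{lemma}\label{lembal}
In the UL and the LU case, respectively,
\begin{equation}\label{bal}
P_U\widetilde\Pi^{-1}=\kappa\,\Pi^{-1}P_L^*,\qquad\qquad \widetilde P_L\widehat\Pi^{-1}=\hat\kappa\,\Pi^{-1}\widetilde P_U^*.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_n=\pi_ny_n/s_n$. By \eqref{pot} and \eqref{coef} we also have $\rho_{n+1}=\pi_nx_n/r_{n+1}$. Thus $\rho_{n+1}/\rho_n=\tilde a_n/\tilde c_{n+1}$ and $\rho_0=\kappa$, so $\rho_n=\kappa\tilde\pi_n$ for all $n\in\ZZ$. The two expressions for $\rho$ now read
$$
y_n/\tilde\pi_n=\kappa s_n/\pi_n,\qquad x_n/\tilde\pi_{n+1}=\kappa r_{n+1}/\pi_n,
$$
which is the first identity. For the second, apply the first to the UL factorization $\widehat P=\widetilde P_U\widetilde P_L$, whose Darboux transformation is $P$, and transpose.
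\end{proof}

\section{The spectral matrices of the Darboux transformations}\label{sec3}

We begin with the standard definition of the spectral matrix, which goes back to S. Karlin and J. McGregor \cite{KMc}. Since $a_n,c_n\neq0$, a solution of $Pw=xw$ is determined by $w_0$ and $w_{-1}$. Let $q(x)$ be the $\ZZ\times2$ matrix with polynomial rows $q_n=(Q_n^1,Q_n^2)$ defined by
\begin{equation}\label{rec}
Pq=xq,\qquad q_0=(1,0),\qquad q_{-1}=(0,1).
\end{equation}
The \emph{spectral matrix} of $P$ is the symmetric $2\times2$ matrix $\Psi$ of finite real measures on $[-1,1]$ such that
\begin{equation}\label{orto}
\int q\,d\Psi\,q^*=\Pi^{-1},\qquad\text{that is,}\qquad \int q_n\,d\Psi\,q_m^*=\frac{\delta_{n,m}}{\pi_n},\quad n,m\in\ZZ.
\end{equation}
For completeness, here is why it exists and is unique. By \eqref{pot}, $P$ is a self-adjoint contraction on $\ell^2_\pi(\ZZ)$. Let $\mathcal E$ be its spectral resolution, and let $e_n$ be the sequence equal to $1/\pi_n$ at $n$ and to $0$ elsewhere. Then $Pe_n=a_ne_{n+1}+b_ne_n+c_ne_{n-1}$, so $e_n=Q_n^1(P)e_0+Q_n^2(P)e_{-1}$. Therefore
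\begin{equation}\label{specres}
\Psi=\big(\langle\mathcal E(\cdot)e_i,e_j\rangle_\pi\big)_{i,j=0,-1}
\end{equation}
satisfies \eqref{orto}. Conversely, \eqref{rec} and \eqref{orto} give
\begin{equation}\label{mom}
\int x^kq\,d\Psi\,q^*=P^k\Pi^{-1},\qquad k\geq0.
\end{equation}
The rows and columns $0,-1$ of this identity are the moments of $\Psi$, and moments determine a finite measure on $[-1,1]$.

We write $\tilde q$ and $\hat q$ for the solutions of \eqref{rec} with $\widetilde P$ and $\widehat P$ in place of $P$. The $2\times2$ matrix polynomial with rows $\tilde q_n,\tilde q_{-n-1}$ is denoted by $\widetilde{\bm Q}_n$, $n\geq0$, and $\widehat{\bm Q}_n$ is defined likewise. We say that
$$
M_{-1}=\int\frac{d\Psi(x)}{x}
$$
is \emph{well defined} if $1/x$ is integrable with respect to each entry of $\Psi$. No absolute continuity is assumed.

\subsection{The UL case}

Let $P=P_UP_L$ and put $f=P_Lq$. Then
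\begin{equation}\label{Uf}
P_Uf=xq,\qquad\text{and hence}\qquad \widetilde Pf=xf.
\end{equation}
We have $f_0=(s_0,r_0)$, and the first equation gives $y_{-1}f_{-1}+x_{-1}f_0=(0,x)$. So the matrix with rows $f_0,f_{-1}$ is
$$
\bm S_0(x)=\begin{pmatrix}s_0&r_0\\[2pt] -\dfrac{x_{-1}s_0}{y_{-1}}&\dfrac{x-x_{-1}r_0}{y_{-1}}\end{pmatrix}.
$$
Both $f$ and $\tilde q\bm S_0$ solve $\widetilde Pw=xw$, and their rows $0,-1$ agree. Therefore
\begin{equation}\label{fS}
f=\tilde q\,\bm S_0.
\end{equation}
As $\det\bm S_0=s_0x/y_{-1}$, we may also write $\tilde q=f\bm S_0^{-1}$, which is how these polynomials are introduced in \cite{dIJ}.

\begin{theorem}[{\cite[Theorem 3.5]{dIJ}}]\label{thmUL}
Let $P=P_UP_L$ be a stochastic UL factorization and suppose that $M_{-1}$ is well defined. Then the spectral matrix of $\widetilde P=P_LP_U$ is $\widetilde\Psi=\bm S_0\Psi_S\bm S_0^*$, where
$$
\Psi_S=\frac{y_0}{s_0}\frac{\Psi}{x}+\left[\begin{pmatrix}1/s_0&0\\0&1/r_0\end{pmatrix}-\frac{y_0}{s_0}M_{-1}\right]\delta_0.
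$$
That is, $\int\tilde q\,d\widetilde\Psi\,\tilde q^*=\widetilde\Pi^{-1}$ or, in block form,
$$
\int\widetilde{\bm Q}_n\,d\widetilde\Psi\,\widetilde{\bm Q}_m^*=\begin{pmatrix}1/\tilde\pi_n&0\\0&1/\tilde\pi_{-n-1}\end{pmatrix}\delta_{n,m},\qquad n,m\geq0.
$$
\end{theorem}

\begin{proof}
By its definition, $\Psi_S$ is symmetric, satisfies $x\Psi_S=\kappa\Psi$, and has total mass $\diag(1/s_0,1/r_0)$. By \eqref{fS}, the Gram matrix to be computed is
$$
G=\int\tilde q\,d\widetilde\Psi\,\tilde q^*=\int f\,d\Psi_S\,f^*.
$$
Using \eqref{Uf}, \eqref{orto} and \eqref{bal} in turn,
$$
P_UG=\left(\int xq\,d\Psi_S\,q^*\right)P_L^*=\kappa\,\Pi^{-1}P_L^*=P_U\widetilde\Pi^{-1}.
$$
So the symmetric matrix $E=G-\widetilde\Pi^{-1}$ satisfies
$$
y_nE_{n,m}+x_nE_{n+1,m}=0,\qquad n,m\in\ZZ.
$$
Since $x_n,y_n\neq0$, a column of $E$ which contains a zero vanishes entirely. Now $f_0=(s_0,r_0)$ is constant, so
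$$
E_{0,0}=\frac{s_0^2}{s_0}+\frac{r_0^2}{r_0}-1=0.
$$
Thus column $0$ vanishes, and by symmetry so does row $0$. Every column therefore contains a zero, and $E=0$.
\end{proof}

\begin{remark}
The proof shows what the mass at the origin is for. Replace $\diag(1/s_0,1/r_0)$ by any symmetric matrix $D$. Then $P_UE=0$ still holds, and symmetry gives $E=(f_0Df_0^*-1)\,vv^*$, where $P_Uv=0$ and $v_0=1$. So the only condition on $D$ is the normalization $f_0Df_0^*=1$. A similar rank one ambiguity, for inverses of infinite tridiagonal matrices, is pointed out in \cite[Section 2]{CMMV}.
\end{remark}

\subsection{The LU case}

Let $P=\widetilde P_L\widetilde P_U$ and put $g=\widetilde P_Uq$, so that $\widetilde P_Lg=xq$ and $\widehat Pg=xg$. Here $g_{-1}=(\tilde x_{-1},\tilde y_{-1})$ and $\tilde s_0g_0+\tilde r_0g_{-1}=(x,0)$. The matrix with rows $g_0,g_{-1}$ is therefore
$$
\bm T_0(x)=\begin{pmatrix}\dfrac{x-\tilde r_0\tilde x_{-1}}{\tilde s_0}&-\dfrac{\tilde r_0\tilde y_{-1}}{\tilde s_0}\\[8pt] \tilde x_{-1}&\tilde y_{-1}\end{pmatrix},\qquad \det\bm T_0=\frac{\tilde y_{-1}x}{\tilde s_0}.
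$$
Comparing rows $0,-1$ as in \eqref{fS}, we get $g=\hat q\,\bm T_0$, that is, $\hat q=g\bm T_0^{-1}$.

\begin{theorem}[{\cite[Theorem 3.9]{dIJ}}]\label{thmLU}
Let $P=\widetilde P_L\widetilde P_U$ be a stochastic LU factorization and suppose that $M_{-1}$ is well defined. Then the spectral matrix of $\widehat P=\widetilde P_U\widetilde P_L$ is $\widehat\Psi=\bm T_0\Psi_T\bm T_0^*$, where
$$
\Psi_T=\frac{\tilde s_0}{\tilde y_0}\frac{\Psi}{x}+\left[\frac{\hat a_{-1}}{\hat c_0}\begin{pmatrix}1/\tilde x_{-1}&0\\0&1/\tilde y_{-1}\end{pmatrix}-\frac{\tilde s_0}{\tilde y_0}M_{-1}\right]\delta_0.
$$
That is, $\int\hat q\,d\widehat\Psi\,\hat q^*=\widehat\Pi^{-1}$ or, in block form,
$$
\int\widehat{\bm Q}_n\,d\widehat\Psi\,\widehat{\bm Q}_m^*=\begin{pmatrix}1/\hat\pi_n&0\\0&1/\hat\pi_{-n-1}\end{pmatrix}\delta_{n,m},\qquad n,m\geq0.
$$
\end{theorem}

\begin{proof}
The Gram matrix is $G=\int g\,d\Psi_T\,g^*$. Since $x\Psi_T=\hat\kappa\Psi$, we get from \eqref{orto} and \eqref{bal} that $\widetilde P_LG=\hat\kappa\,\Pi^{-1}\widetilde P_U^*=\widetilde P_L\widehat\Pi^{-1}$. So $E=G-\widehat\Pi^{-1}$ is symmetric and $\tilde s_nE_{n,m}+\tilde r_nE_{n-1,m}=0$. The row $g_{-1}$ is constant, and \eqref{pot} for $\widehat P$ gives
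$$
E_{-1,-1}=\frac{\hat a_{-1}}{\hat c_0}(\tilde x_{-1}+\tilde y_{-1})-\frac1{\hat\pi_{-1}}=0.
$$
Hence column $-1$ vanishes, then row $-1$, and then every column.
\end{proof}

\begin{remark}
Reading $M_{-1}$ as an improper or principal value integral would not weaken the hypothesis. By \eqref{bal}, $\Pi P$ equals $\kappa P_L^*\widetilde\Pi P_L$ or $\hat\kappa\widetilde P_U^*\widehat\Pi\widetilde P_U$. So $P\geq0$ on $\ell^2_\pi(\ZZ)$, and $\Psi$ is supported in $[0,1]$, where $1/x$ does not change sign. Moreover, by \eqref{specres}, the diagonal entries of $\Psi$ are positive measures whose sum dominates the variation of the off-diagonal entry.
\end{remark}

\subsection{Removing the condition on $M_{-1}$}

When $M_{-1}$ does not exist, $\Psi_S$ and $\Psi_T$ make no sense as measures, but the new spectral matrices can still be described. The argument is the usual commutation one (see \cite{De,GT}), combined with Lemma \ref{lembal}.

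\begin{proposition}\label{propgen}
Let $P=P_UP_L$ be any stochastic UL factorization. Let $v$ be the solution of $P_Uv=0$ with $v_0=1$, and put $\mu=\big(\sum_{n\in\ZZ}\tilde\pi_nv_n^2\big)^{-1}$, with $\mu=0$ if the series diverges. Then the spectral matrix $\widetilde\Psi$ of $\widetilde P$ is given by
$$
\widetilde\Psi=\frac{\kappa}{x}\,\bm S_0\Psi\bm S_0^*\quad\text{on }[-1,1]\setminus\{0\},\qquad
\widetilde\Psi(\{0\})=\mu\begin{pmatrix}1&v_{-1}\\v_{-1}&v_{-1}^2\end{pmatrix}.
$$
The same holds for the spectral matrix of $\widehat P$ in the LU case, with $\widetilde P_L,\hat\pi,\hat\kappa,\bm T_0$ in place of $P_U,\tilde\pi,\kappa,\bm S_0$.
\end{proposition}

\begin{proof}
By \eqref{bal} and \eqref{mom}, for $k\geq0$,
$$
\widetilde P^{k+1}\widetilde\Pi^{-1}=P_LP^kP_U\widetilde\Pi^{-1}=\kappa P_LP^k\Pi^{-1}P_L^*=\kappa\int x^kf\,d\Psi\,f^*.
$$
Taking rows and columns $0,-1$ and using \eqref{mom} for $\widetilde P$, we see that $x\widetilde\Psi$ and $\kappa\bm S_0\Psi\bm S_0^*$ have the same moments. Hence they are equal, which is the first formula.

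By \eqref{bal}, $\|P_Uw\|_\pi^2=\kappa\langle\widetilde Pw,w\rangle_{\tilde\pi}$ for finitely supported $w$. Truncation and Fatou's lemma give $\|P_Uw\|_\pi^2\leq\kappa\langle\widetilde Pw,w\rangle_{\tilde\pi}$ for all $w\in\ell^2_{\tilde\pi}(\ZZ)$. So $\widetilde P=P_LP_U$ and $P_U$ have the same kernel in this space. It is spanned by $v$ if $\mu>0$ and is trivial otherwise. By \eqref{specres} for $\widetilde P$, the entries of $\widetilde\Psi(\{0\})$ are therefore $\mu v_iv_j$, $i,j=0,-1$.

In the LU case, replace also $P_L,f,\widetilde P$ by $\widetilde P_U,g,\widehat P$ and use the second identity in \eqref{bal}.
\end{proof}

\section{An example}\label{sec4}

Take $a,c>0$ with $a+c=1/2$, and let $b_n=1/2$ for all $n$ and
$$
(a_n,c_n)=(a,c),\quad n\geq0,\qquad (a_n,c_n)=(c,a),\quad n<0.
$$
The origin is attractive if $a<c$ and repulsive if $a>c$. Put $t_+=\max(t,0)$ and
$$
\omega(x)=\frac{\sqrt{\big(4ac-(x-1/2)^2\big)_+}}{\pi x(1-x)},\qquad 0<x<1.
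$$
According to \cite[Section 4.2]{dIJ}, the spectral matrix of this walk is
$$
d\Psi=\frac{\omega(x)}{4c}\begin{pmatrix}1&2x-1\\2x-1&1\end{pmatrix}dx+\frac{(c-a)_+}{2c}\left[\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\delta_0+\begin{pmatrix}1&1\\1&1\end{pmatrix}\delta_1\right].
$$
So $M_{-1}$ is well defined only for $a>c$, while Proposition \ref{propgen} applies in all cases.

A stochastic UL factorization is given by $s_n=r_n=1/2$, $x_n=2a_n$ and $y_n=2c_n$. For this choice
$$
\kappa=4c,\qquad \bm S_0(x)=\frac1{2a}\begin{pmatrix}a&a\\-c&x-c\end{pmatrix},\qquad \tilde\pi_n=(a/c)^{|n|},\qquad v_n=(-c/a)^{|n|}.
$$
Summing a geometric series gives $\mu=2(a-c)_+$, and therefore
\begin{align*}
d\widetilde\Psi={}&\omega(x)\begin{pmatrix}1&\dfrac{x-2c}{2a}\\[8pt] \dfrac{x-2c}{2a}&\dfrac{(1-4c)x+4c^2}{4a^2}\end{pmatrix}dx\\
&+2(a-c)_+\begin{pmatrix}1&-c/a\\-c/a&c^2/a^2\end{pmatrix}\delta_0+2(c-a)_+\begin{pmatrix}1&1\\1&1\end{pmatrix}\delta_1.
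\end{align*}
The transformation removes the mass at the origin in the attractive case and creates one in the repulsive case. For $a=c=1/4$ it leaves $\Psi$ unchanged. The density agrees with the one found at the end of \cite[Section 4.2]{dIJ}, but the point masses differ from those printed in the arXiv version. As a check on ours, $\int_0^1\omega(x)\,dx=4\min(a,c)$, so the upper left entry of $\widetilde\Psi$ has total mass $4\min(a,c)+2|a-c|=1$.

\end{document}
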